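# A short proof that geodesic graphs have no infinite backward paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito, Damron and Hanson proved that, in first-passage percolation on $\mathbb Z^d$, the geodesic graphs obtained as limits of point-to-hyperplane geodesics have no doubly infinite directed path. We give a short, self-contained proof under weaker hypotheses and for general target sets. As a by-product, the infinite geodesics from the origin cover a vanishing expected fraction of the lattice in every dimension $d\ge2$.

## 1. Introduction

Let $d\ge2$. Let $t=(t_e)$ be nonnegative random weights on the nearest-neighbour edges of $\mathbb Z^d$, with translation-invariant law $\mathbb P$. The *time* $t(\gamma)$ of a path is the sum of its weights, and $T(x,y)$ is the infimum of the times of paths from $x$ to $y$. A path is a *geodesic* if each finite subpath attains this infimum. We write $|x|$ for the $\ell^1$ norm.

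Brito, Damron and Hanson [BDH] assume one of the following.

* **A.** The weights are i.i.d. with a continuous law, and the minimum of $2d$ of them has a finite $d$-th moment.
* **B.** $\mathbb P$ is ergodic and has the symmetries of $\mathbb Z^d$, $\mathbb E t_e^{d+\epsilon}<\infty$ for some $\epsilon>0$, and the limit shape is bounded. Paths with distinct edge sets a.s. have distinct times. Finally, $\mathbb P(t_e\ge\lambda\mid (t_f)_{f\ne e})>0$ a.s. whenever $\mathbb P(t_e\ge\lambda)>0$.

Under either assumption there is a.s. a unique fastest path from each vertex $x$ to each nonempty set $Q\subset\mathbb Z^d$. Let $s_Q(x)$ be the vertex after $x$ on this path, with $s_Q(x)=x$ for $x\in Q$. Iterating $s_Q$ traces out the path. We view $s_Q$ as a point of the compact space of maps $s:\mathbb Z^d\to\mathbb Z^d$ with $|s(x)-x|\le1$. All spaces carry the product topology.

Fix $\rho\in\mathbb R^d\setminus\{0\}$, and discretize hyperplanes as in [BDH]:
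$$Q(\alpha)=\{\lfloor y\rfloor: y\in\mathbb R^d,\ y\cdot\rho=\alpha\}.$$
Let $\alpha_n$ be uniform on $[0,n]$ and independent of $t$, and let $(t,s)$ be a subsequential limit in law of $(t,s_{Q(\alpha_n)})$. The directed graph with edges $\langle x,s(x)\rangle$ is a *geodesic graph in direction $\rho$*. (The measures in [BDH] also record Busemann increments. Forgetting that coordinate gives the measures used here.) The *backward cluster* of $x$ is
$$D(x)=\{y: s^k(y)=x\text{ for some }k\ge0\}.$$

**Theorem 1** ([BDH]). *Assume A or B. In any geodesic graph, in any direction, almost surely every backward cluster is finite. In particular, there is no doubly infinite directed path.*

### Previous work

Damron and Hanson [DH] introduced geodesic graphs and proved Theorem 1 for $d=2$, using the planar coalescence argument of Licea and Newman [LN]. Ahlberg and Hoffman [AH] proved a related planar result. Alexander [Al] studied bigeodesics in general dimension under unproved hypotheses. For $d\ge3$, the only proof of Theorem 1 that I know is the one in [BDH].

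### What is new

The main contribution is a simpler proof. Besides translation invariance, it uses only three properties of $\mathbb P$.

* **(P1)** Almost surely all weights are positive, all balls $\{y:T(x,y)\le r\}$ are finite, and distinct finite self-avoiding paths from the same vertex have distinct times.
* **(P2)** $\mathbb E\,T(x,y)<\infty$ for neighbours $x,y$.
* **(P3)** There is $S\in(0,\infty]$ such that, for each edge $e$ and each $\lambda<S$, almost surely $t_e<S$ and $\mathbb P(t_e\ge\lambda\mid(t_f)_{f\neq e})>0$.

Property (P1) makes $s_Q$ well defined.

**Theorem 2.** *Assume (P1)–(P3). Let $Q_n$ be random nonempty subsets of $\mathbb Z^d$, independent of $t$. Suppose that, for each $z\in\mathbb Z^d$,*
$$\Pr(z\in Q_n)\to0,\qquad \|\mathrm{Law}(Q_n+z)-\mathrm{Law}(Q_n)\|_{\rm TV}\to0. \tag{1}$$
*Then in every subsequential limit in law of $(t,s_{Q_n})$, almost surely every backward cluster is finite.*

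The overall plan is due to [BDH]. A tree with an infinite backward path is thin, so raising finitely many weights severs it. The severed tree has a distinguished vertex, which mass transport forbids. Three changes remove most of the work.

1. **We slice a tree by its own height function.** Slicing by hyperplanes, as in [BDH], uses a shape theorem for Busemann functions, directedness of geodesics, rational approximation of a random normal vector, and control of last crossing points. None of these is needed here.
2. **We choose the size of the raised weights last.** For bounded weights, [BDH] build a competing route from a second backbone with nearly the same asymptotic direction, using [CK], the shape theorem and a chain of events with seven parameters. We need only a strict inequality, which Poincaré recurrence supplies.
3. **We take a joint limit of the original and raised configurations.** This replaces the appendix of [BDH] on approximation by monotone cylinder events. It also makes the final argument deterministic.

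The proof of Theorem 2 occupies Sections 3–5 and quotes no result about first-passage percolation.

## 2. Theorem 2 implies Theorem 1

**The weights.** Under A or B all weights have the same law, and it has no atoms. Indeed, under B, if $\mathbb P(t_e=a)>0$, then two translates of this event occur together with positive probability, contradicting uniqueness of times. With $S$ the supremum of the support, we get $0<t_e<S$ a.s., and (P3) follows.

Under A or B the classical shape theorem gives $\liminf_{|x|\to\infty}T(0,x)/|x|>0$ a.s. ([CD], [Bo]; see [ADH, Ch. 2]). So balls are finite. Uniqueness of times is assumed in B and follows from continuity in A. This gives (P1).

Property (P2) is immediate under B. Under A we use the usual argument of [CD]. Two neighbours are joined by $2d$ edge-disjoint paths of length at most $9$. Hence
$$\mathbb P(T(x,y)>9r)\le\big(9\,\mathbb P(t_e>r)\big)^{2d}=9^{2d}\,\mathbb P\big(\min(t_1,\dots,t_{2d})>r\big),$$
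where the $t_i$ are independent weights. The right side is integrable in $r$.

**The targets.** Take $Q_n=Q(\alpha_n)$. The set of $\alpha$ with $z\in Q(\alpha)$ is an interval of length $|\rho|$, and $Q(\alpha)+z=Q(\alpha+\rho\cdot z)$. So both quantities in (1) are $O(1/n)$. ∎

## 3. Trees and heights

Let $\mu_n$ be the law of $(t,s_{Q_n})$, and pass to a subsequence along which $\mu_n\to\mu$. The first marginal of $\mu$ is $\mathbb P$. The map $(t,Q)\mapsto(t,s_Q)$ commutes with translations, so (1) shows that $\mu$ is translation invariant. It also shows that $s$ has no fixed point, $\mu$-a.s.

We use the following case of the portmanteau theorem.

> $(*)$ An open set that is null for every term of a weakly convergent sequence is null for the limit.

Say that $s$ *follows* a lattice path $(x_0,\dots,x_k)$ if $s(x_i)=x_{i+1}$ for all $i<k$. For two paths $\gamma,\pi$ with the same endpoints, the event $\{s\text{ follows }\gamma,\ t(\pi)<t(\gamma)\}$ is open and $\mu_n$-null. By $(*)$, almost surely every *ray*
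$$\Gamma_x=(x,s(x),s^2(x),\dots)$$
is an infinite geodesic. Call $(t,s)$ a *geodesic forest* if this holds and $t$ has the properties in (P1). In a geodesic forest, every ray is self-avoiding and has infinite total time.

Two rays that meet coincide from then on. So "$\Gamma_x$ meets $\Gamma_y$" is an equivalence relation, whose classes we call *trees*. Each tree contains the rays of its vertices and is therefore infinite.

On each tree define a *height* $h$, up to an additive constant, by
$$h(x)-h(y)=T(x,z)-T(y,z),\qquad z\in\Gamma_x\cap\Gamma_y .$$
The right side does not depend on $z$, because rays are geodesics. It is additive, because any three rays in a tree have a common vertex. For $x,y$ in the same tree,
$$|h(x)-h(y)|\le T(x,y),\qquad\text{and}\qquad h(x)-h(y)=T(x,y)\ \text{ if }y\in\Gamma_x. \tag{2}$$

We also use the mass-transport principle [LP, Ch. 8]. Let $m(x,y)\ge0$, the mass sent from $x$ to $y$, be a translation-covariant measurable function of $(t,s)$. Summing $\mathbb E_\mu m(0,y)=\mathbb E_\mu m(-y,0)$ over $y$ shows that the expected mass sent by a vertex equals the expected mass it receives.

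Call a tree $C$ *capped* if $\{x\in C:h(x)\ge a\}$ is finite and nonempty for some $a$.

**Lemma 3.** *$\mu$-almost surely no tree is capped.*

*Proof.* On a capped tree, $h$ attains its maximum on a finite nonempty set. Let every vertex of the tree send unit mass to the lexicographically first maximizer. Each vertex sends at most $1$, so a.s. no vertex receives infinite mass. But that maximizer would. ∎

**Lemma 4.** *$\mu$-almost surely the following holds for every tree $C$ that contains a vertex with an infinite backward cluster. The height is unbounded above and below on $C$, and for all $a\le b$ there are only finitely many lattice edges $\{u,v\}\subset C$ with $h(u)\ge a$ and $h(v)\le b$.*

The lemma counts all lattice edges with both endpoints in $C$, whether or not a ray uses them. Applied to the edges $\{x,s(x)\}$, it shows that $\{x\in C:a\le h(x)\le b\}$ is finite.

*Proof.* Let $Z=\{x:D(x)\text{ is infinite}\}$. Then $s(Z)\subset Z$. Since degrees are finite, every vertex of $Z$ has an $s$-preimage in $Z$. Send unit mass from each $x\in Z$ to $s(x)$. Every vertex receives at least as much as it sends, so a.s. it receives exactly as much. Thus $s$ is a bijection of $Z$.

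If $x,y\in Z$ and $s^j(x)=s^k(y)$ with $j\le k$, injectivity gives $x=s^{k-j}(y)$. So $Z\cap C$ is a single doubly infinite directed path. By (2) and finiteness of balls, $h$ tends to $-\infty$ forwards along this path and to $+\infty$ backwards. Hence the intervals
$$I(z)=(h(s(z)),h(z)],\qquad z\in Z\cap C,$$
partition $\mathbb R$, and each bounded set meets only finitely many of them.

Put
$$R(x)=1+\max_{|y-x|=1}T(x,y),\qquad J(x)=[h(x)-R(x),\,h(x)+R(x)].$$
Let each $x$ send mass $\mathrm{Leb}(J(x)\cap I(z))$ to each $z\in Z$ in its own tree. This does not depend on the additive constant in $h$. The total sent is at most $2R(x)$, which is integrable by (P2). So a.s. every vertex receives finite mass. Summing over the finitely many $z\in Z\cap C$ whose intervals meet $[a-1,b+1]$ gives
$$\sum_{x\in C}\mathrm{Leb}\big(J(x)\cap[a-1,b+1]\big)<\infty. \tag{3}$$

If $\{u,v\}$ is an edge as in the lemma, some $r\in[a,b]$ lies between $h(u)$ and $h(v)$. By (2), $|r-h(u)|\le R(u)-1$, so $[r-1,r+1]\subset J(u)$. Thus $u$ contributes at least $2$ to (3), and there are only finitely many such $u$. ∎

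The fact that $s$ is a bijection of $Z$ is known for stationary coalescing walks [CK]. Lemma 4 is a weighted analogue of the finiteness of generations in two-ended unimodular family trees [BHK].

## 4. Raising weights

Raising weights does not disturb a fastest path that avoids them. The next lemma carries this fact to the limit. Recording modified configurations before taking a limit is an idea familiar from the excitation metastates of Newman and Stein [NS]. Primes denote objects built from $(t',s')$.

**Lemma 5.** *Let $G$ be a Borel set with $\mu(G)=1$, let $F$ be a finite set of edges, and let $0<\lambda<S$. For $\mu$-almost every $(t,s)$ there exists $(t',s')\in G$ such that*

1. *$t'_e=t_e$ for $e\notin F$, and $\lambda\le t'_e<S$ for $e\in F$;*
2. *$\Gamma'_x=\Gamma_x$ whenever $\Gamma_x$ uses no edge of $F$.*

*Proof.* **The new weights.** Consider the following operation at an edge $e$. If $t_e\ge\lambda$, do nothing. Otherwise, resample $t_e$ from its conditional law under $\mathbb P$, given the other weights and given $t_e\ge\lambda$. By (P3) this is defined for $\mathbb P$-a.e. input. It sends $\mathbb P$ to the law with density
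$$\mathbf 1\{t_e\ge\lambda\}\big/\,\mathbb P(t_e\ge\lambda\mid(t_f)_{f\ne e}).$$
So for $\mathbb P$-a.e. input, the output a.s. avoids any given $\mathbb P$-null set. The operation therefore preserves absolute continuity with respect to $\mathbb P$.

Apply it to the edges of $F$ in turn, independently of the $Q_n$. We obtain $t'\ge t$ whose law has a density $g$ with respect to $\mathbb P$. In particular, $t'$ a.s. satisfies (P1) and item 1.

**The joint limit.** Let $s_n$ and $s_n'$ be the maps $s_{Q_n}$ computed from $t$ and from $t'$. The law of $(t,t')$ does not depend on $n$, and the maps lie in a compact space. So along a subsequence, $(t,s_n,t',s_n')$ converges in law to some $(t,s,t',s')$. Here $(t,s)$ has law $\mu$, and item 1 still holds a.s.

The pair $(t',s_n')$ has law $g(t)\,\mu_n$. For every bounded continuous $\varphi$,
$$\int\varphi\, g(t)\,d\mu_n\longrightarrow\int\varphi\, g(t)\,d\mu .$$
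To see this, approximate $g$ in $L^1(\mathbb P)$ by bounded continuous functions. The error is uniform in $n$, because $\mu$ and all the $\mu_n$ have first marginal $\mathbb P$. Thus $(t',s')$ has law $g(t)\,\mu$, and so it lies in $G$ a.s.

**Unchanged rays.** Fix $x$ and a finite path $\gamma$ from $x$ that uses no edge of $F$. Consider the event that

* $s$ follows $\gamma$;
* $t(\gamma)>T(x,v)$ for every endpoint $v$ of an edge of $F$; and
* $s'(x)\ne s(x)$.

This event is open, since $T(x,v)$ is an infimum of continuous functions of $t$.

It is null for $(t,s_n,t',s'_n)$. Indeed, the first two conditions say that the $t$-fastest path from $x$ to $Q_n$ begins with $\gamma$ and, being a geodesic, cannot visit $F$ afterwards. Its time is therefore the same under $t'$, while no other path becomes faster. So $s'_n(x)=s_n(x)$.

By $(*)$, these countably many events are all null in the limit. If $\Gamma_x$ avoids $F$, a long enough initial segment of it satisfies the first two conditions, so $s'(x)=s(x)$. Applying this to every vertex of $\Gamma_x$ gives item 2.

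All the required properties thus hold a.s. under the joint law. Conditioning on $(t,s)$ proves the lemma. ∎

## 5. Proof of Theorem 2

Let $G$ be the Borel set of geodesic forests with no capped tree. By Lemma 3, $\mu(G)=1$.

Outside a $\mu$-null set, $(t,s)$ is a geodesic forest that satisfies Lemma 4, and satisfies Lemma 5 for this $G$, all finite $F$ and all rational $\lambda\in(0,S)$. When $S<\infty$, the Poincaré recurrence theorem lets us require one more property.

> **(R)** Let $w\in\mathbb Z^d$, let $\xi$ be one of the $2d$ lattice unit vectors, and let $\delta>0$ be rational. Consider the statement: "$k\xi$ and $w+k\xi$ lie in different trees, and the edges leaving these two points in direction $\xi$ have weights at most $S-\delta$." If it holds for $k=0$, then it holds for infinitely many $k\ge1$.

Fix such a pair $(t,s)$ and suppose that $D(0)$ is infinite. By translation invariance, it suffices to derive a contradiction. The rest of the argument is deterministic.

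Let $C$ be the tree of $0$, with $h(0)=0$. Put
$$C^+=\{x\in C:h(x)>0\},\qquad C^-=C\setminus C^+ .$$
For $L\ge0$, let $F_L$ be the set of lattice edges $\{u,v\}\subset C$ with $h(u)>0$ and $h(v)\le L$. By Lemma 4, $F_L$ is finite, and both $C^+$ and $C^-$ are infinite.

The set $F_0$ consists of the edges between $C^+$ and $C^-$. Let $V$ be the set of their endpoints. Since $d\ge2$, the complement of a box is connected. So the lattice with the edges of $F_0$ deleted has a connected component $K$ that contains all but finitely many vertices.

We will choose $L$ and $\lambda$, and take $(t',s')\in G$ from Lemma 5 with $F=F_L$. For any such choice, a ray that starts outside $C^+$ never enters $C^+$. It therefore avoids $F_L$, and both the ray and its weights are unchanged. In particular, $\Gamma'_0=\Gamma_0$. Hence the new tree $C'$ of $0$, normalized by $h'(0)=0$, satisfies
$$C^-\subset C'\subset C,\qquad h'=h\ \text{ on }C^- .$$
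For $x\in C'$, the ray $\Gamma'_x$ stays in $C$ and eventually joins $\Gamma_0\subset C^-$.

It is enough to choose $L$ and $\lambda$ so that
$$C'\cap C^+\ \text{ is finite.} \tag{4}$$
Indeed, $\{x\in C':h'(x)\ge0\}$ contains $0$ and is contained in $(C'\cap C^+)\cup\{x\in C:h(x)=0\}$. This union is finite by (4) and Lemma 4. So $C'$ is capped, contradicting $(t',s')\in G$.

### Case 1: $S=\infty$

Take $L=0$. Choose a rational $\lambda>0$ so large that any two vertices of $V\cap K$ are joined by a path that avoids $F_0$ and has time less than $\lambda$. These paths have the same times under $t'$.

Suppose that $x\in C'\cap C^+\cap K$. The ray $\Gamma'_x$ must use an edge of $F_0$. Let $u$ be the start of the first such edge and $v$ the end of the last. Then $u\in K$, because $x\in K$. Also $v\in K$, because the rest of the ray is infinite and avoids $F_0$.

Hence $T'(u,v)<\lambda$. But the segment of the geodesic $\Gamma'_x$ from $u$ to $v$ contains an edge of $t'$-weight at least $\lambda$, a contradiction. So $C'\cap C^+$ is disjoint from $K$, which proves (4).

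### Case 2: $S<\infty$

Let $\bar t_e=S$ if both endpoints of $e$ lie in $C$, and $\bar t_e=t_e$ otherwise. Let $\bar T$ be the corresponding passage time. Whatever $L$ and $\lambda$ we choose, $t'\le\bar t\le S$. We claim that
$$S|u|-\bar T(0,u)\to\infty\qquad\text{as }|u|\to\infty. \tag{5}$$

There is a vertex $w\notin C$. Otherwise $F_0$ would separate the infinite sets $C^+$ and $C^-$, although both meet $K$.

Fix a unit vector $\xi$. Since all weights are less than $S$, property (R) applies to $w$, $\xi$ and some $\delta>0$. For each $k$ that it provides, at least one of $k\xi$ and $w+k\xi$ lies outside $C$. So for some $p\in\{0,w\}$, the half-line from $p$ in direction $\xi$ has infinitely many edges with $\bar t_e\le S-\delta$. Let $N(m)$ count these among its first $m$ edges, so that $N(m)\to\infty$.

Given $u$, choose $\xi$ so that $m:=u\cdot\xi\ge|u|/d$. Travel
$$0\to p\to p+m\xi\to m\xi\to u,$$
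using the fewest possible edges on each leg. This takes $|u|+2|p|$ steps, so
$$\bar T(0,u)\le S|u|+2S|w|-\delta N(m).$$
Since there are only finitely many $\xi$, this proves (5).

By the triangle inequality, (5) also gives $S|u-v|-\bar T(u,v)\to\infty$ for each fixed $v$. Thus all but finitely many $u$ satisfy
$$\bar T(u,v)<S|u-v|\qquad\text{for all }v\in V.$$
Choose $L\ge0$ larger than the height of every exceptional $u\in C$. Let $U$ be the finite set of endpoints of edges of $F_L$ that have height greater than $L$. Now choose a rational $\lambda\in(0,S)$ so close to $S$ that
$$\bar T(u,v)<\lambda|u-v|\qquad\text{for all }u\in U,\ v\in V. \tag{6}$$

Suppose that some $x\in C'$ has $h(x)>L$. Let $v$ be the first vertex of $\Gamma'_x$ with $h(v)\le0$, and let $u$ be the last vertex before $v$ with $h(u)>L$. Each step between $u$ and $v$ starts where $h>0$ and ends where $h\le L$, so it uses an edge of $F_L$. In particular, $u\in U$ and $v\in V$. Since $\Gamma'_x$ is a $t'$-geodesic, (6) gives
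$$T'(u,v)\ \ge\ \lambda|u-v|\ >\ \bar T(u,v)\ \ge\ T'(u,v),$$
a contradiction.

Hence $C'\cap C^+\subset\{x\in C:0<h(x)\le L\}$, which is finite by Lemma 4. This proves (4) and completes the proof of Theorem 2. ∎

## 6. A consequence: highways are sparse

Let $W(y)$ be the set of vertices that lie on an infinite geodesic starting at $y$. The size of $W(0)$ is the subject of the "highways and byways" problem of Hammersley and Welsh [HW]. For $d=2$, Ahlberg, Hanson and Hoffman [AHH] proved that $\mathbb P(x\in W(0))\to0$ as $|x|\to\infty$. Theorem 2 gives an averaged version in every dimension. I do not know an earlier proof of it for $d\ge3$.

**Corollary 6.** *Assume (P1)–(P3), and let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Then $\mathbb E\,\#(W(0)\cap\Lambda_n)=o(n^d)$.*

*Proof.* Let $X_n$ be uniform on $\Lambda_n$ and independent of $t$. The targets $Q_n=\{X_n\}$ satisfy (1). If $0\in W(X_n)$, then the backward cluster of $0$ under $s_{Q_n}$ is infinite. So by translation invariance, for every $k$,
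$$\frac{\mathbb E\,\#(W(0)\cap\Lambda_n)}{\#\Lambda_n}=\Pr(0\in W(X_n))\le\mu_n(\#D(0)\ge k).$$
By tightness, there is a subsequence along which the left side tends to its limit superior and $\mu_n$ converges to some $\mu$. The event $\{\#D(0)\ge k\}$ depends on finitely many values of $s$. So the limit superior is at most $\mu(\#D(0)\ge k)$, which tends to $0$ as $k\to\infty$ by Theorem 2. ∎
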